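\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\adv}{\mathsf{adv}}
\newcommand{\Count}{\mathsf{count}}

\title{A Short Proof of Optimal Resilience for\\ List-Decoding from Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From which fractions of insertions and deletions can a $q$-ary code of positive rate be list-decoded? Guruswami, Haeupler, and Shahrasbi showed that the feasible pairs form a polygon with $q$ corners on a parabola, and that efficient codes exist throughout it.

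\smallskip
We give a short proof of their theorem, for all alphabets at once. Its core is the list-decodability of the Bukh--Ma codes, which we derive from Pythagoras' theorem and two uses of the Cauchy--Schwarz inequality. The only coding result we quote is the list-decoding algorithm for Reed--Solomon codes. Synchronization strings and algebraic-geometric codes are not needed.

\smallskip
The proof also improves the parameters. For fixed $q$ and gap $\eps$ to the boundary, the rate is $\exp(-O(\eps^{-4}\log\frac1\eps))$ and the list size is $O(\eps^{-6})$, independently of the block length.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

One of the first things to ask about a model of errors is how much noise it takes to force the rate of every code to zero. Insertions and deletions make this hard to answer, because the receiver does not know which part of the received string came from which part of the codeword.

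For list-decoding, Guruswami, Haeupler, and Shahrasbi~\cite{GHS} found the exact answer over every fixed alphabet, together with efficient codes. Their proof is long, particularly for non-binary alphabets. This paper gives a short one.

\subsection{Prior Results and Related Works}

We discuss only worst-case errors and codes of positive rate. The survey~\cite{HSsurvey} gives wider background.

\smallskip\noindent\textbf{Unique Decoding.}
Schulman and Zuckerman~\cite{SZ} constructed the first efficient codes for a constant fraction of insertions and deletions. Bukh, Guruswami, and H\aa stad~\cite{BGH} showed that binary codes can correct any fraction of deletions below $\sqrt2-1$. They started from the periodic words of Bukh and Ma~\cite{BM}, which are also used here. Guruswami, He, and Li~\cite{GHL} proved that the threshold is strictly below $1/2$.

\smallskip\noindent\textbf{List Decoding.}
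With lists, any deletion fraction below $1/2$ is tolerable, by work of Guruswami and Wang~\cite{GW}. Insertions were approached through Johnson-type bounds~\cite{WZ,HY}, recently sharpened by Yang~\cite{Yang}. Over large alphabets, Haeupler, Shahrasbi, and Sudan~\cite{HSS} obtained nearly optimal rates from synchronization strings and list-recoverable algebraic-geometric codes.

The construction in~\cite{GHS} concatenates the codes of~\cite{HSS} with Bukh--Ma codes. Since then, Haeupler and Shahrasbi~\cite{HSrate} have bounded the rates attainable inside the feasibility region. Con, Doron, and Ribeiro~\cite{CDR} have found the exact capacity for binary codes with insertions only, which reproves that case non-constructively. We know of no proof of the full theorem other than the original one.

\subsection{Our Results}

Fix $q\ge2$ and consider the points
\[
c_i=\left(\frac{i(i-1)}{q},\ \frac{q-i}{q}\right),\qquad i=1,\dots,q,
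\]
whose coordinates are a fraction of insertions and a fraction of deletions. Let $F_q$ consist of all points $\lambda c$ with $0\le\lambda<1$ and $c$ on the polygonal path $c_1c_2\cdots c_q$. We prove the main theorem of~\cite{GHS} in the following form.

\begin{theorem}\label{thm:main}
For every $q\ge2$, $\eps\in(0,1)$, and sufficiently large $n$, there is a $q$-ary code of length $n$ and rate at least
\[
\exp\left(-O\left((q/\eps)^4\log(q/\eps)\right)\right)
\]
with the following property. For all $(\gamma,\delta)$ in the closure of $(1-\eps)F_q$, it is list-decodable from up to $\gamma n$ insertions and $\delta n$ deletions with list size $O(q^4/\eps^6)$. For fixed $q$ and $\eps$, construction, encoding, and decoding take $\poly(n)$ time. The decoder does not depend on $(\gamma,\delta)$.
\end{theorem}

For $q=2$ the condition on the errors is $\gamma+2\delta\le1-\eps$. Theorems 1.2 and 1.3 of~\cite{GHS} state list size $O(\exp\exp\exp(\log^*n))$ and rate $\exp(-\eps^{-10}\log^2\frac1\eps)$. Theorem~\ref{thm:main} improves both.\footnote{As in its derivation in~\cite{GHS}, that rate is understood asymptotically, for fixed $q$ and $\eps\to0$. Some dependence on $q$ is unavoidable, since a $\gamma$ fraction of insertions limits the rate to $1-\log_q(1+\gamma)$~\cite[Theorem 1.2]{HSS}.} Our construction computes one table in time $n^{\poly(q/\eps)}$. Given the table, the exponent of $n$ in the encoding and decoding times is an absolute constant.

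The region cannot be enlarged. For completeness, Section~\ref{sec:upper} recalls the short argument for this from~\cite{GHS}.

\subsection{Our Techniques}

We keep the outline of~\cite{GHS}: show that the Bukh--Ma code has short lists, then raise its rate by concatenation. The notion of advantage, the growth of a second moment from scale to scale, and decoding in windows all appear there.

\subsubsection{Analyzing Bukh--Ma Codes}

A Bukh--Ma codeword repeats the cycle $1^r2^r\cdots q^r$, and different codewords have very different run lengths $r$. Suppose that a string $v$ matches one of them unusually well. Then the symbol frequencies of $v$ must fluctuate at that scale, and this can happen at only a bounded number of scales. Two changes make this argument short.

First, we treat each run separately. If a symbol has frequency $p$, then matching one copy of it uses up $1/p$ positions of $v$. The reciprocals of any $s$ frequencies sum to at least $s^2$, and every side of $F_q$ follows from this fact (Lemma~\ref{lem:cycle}). It replaces the rearrangement of strings and the constrained optimization in Section 5.6 and Appendix A of~\cite{GHS}.

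Second, we cut $v$ where the matchings themselves cut it, instead of sampling substrings of prescribed lengths. No piece then straddles two runs, and only one error term remains. The increase in the second moment is accounted for by orthogonal projections, as in the regularity lemma for words~\cite{APP,HKP}.

\subsubsection{Concatenating List-Decodable Codes}

Since the cuts may lie anywhere, the same proof counts the codewords that are close to \emph{some substring} of $v$. Decoding windows therefore need not fit the corrupted blocks closely. One pass with one window length suffices. The decoder of~\cite{GHS}, by contrast, tries every side of $F_q$ and every approximate number of deletions per block.

The other ingredients are standard. We use a Reed--Solomon code with indexed symbols and an inner code of logarithmic length, following~\cite{SZ}, and pool the lists from all windows as in~\cite{GW}. Each inner codeword is a sequence of Bukh--Ma words, as in~\cite{BGH}. We select these sequences greedily, with an exponential potential like that of Guruswami, H\aa stad, Sudan, and Zuckerman~\cite{GHSZ}.

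Using sequences means that only $\poly(q/\eps)$ Bukh--Ma words are needed. This matters because their length is exponential in their number.\footnote{The rate calculation in Section 4.3 of the arXiv version of~\cite{GHS} takes the number of Bukh--Ma words to be the logarithm of the outer alphabet size, whereas direct concatenation needs one word per outer symbol. With the latter count, that calculation gives a doubly exponentially small rate. Theorem~\ref{thm:main} shows that the stated rate is nevertheless attainable.}

\section{Preliminaries}

\subsection{List-Decoding of Reed--Solomon Codes}

\begin{theorem}[Sudan~\cite{Sudan}; Guruswami and Sudan~\cite{GS}]\label{thm:RS}
Let $\F$ be a finite field, $Q\subseteq\F^2$, $d\ge1$, and $T>0$ with $T^2\ge2d|Q|$. At most $2|Q|/T$ polynomials of degree at most $d$ pass through $T$ or more points of $Q$. They can all be found in time $\poly(|\F|)$.
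\end{theorem}

The algorithm of~\cite{GS} works whenever $T^2>d|Q|$. The count is the usual Johnson bound. Indeed, suppose $s$ such polynomials have $\sigma\ge sT$ incidences with $Q$. Any two share at most $d$ points, so Cauchy--Schwarz gives $\sigma^2\le|Q|(\sigma+s^2d)\le|Q|\sigma+\sigma^2/2$. Hence $sT\le2|Q|$.

\subsection{Strings, Advantage, and Windows}

We write $[q]=\{1,\dots,q\}$, and $\LCS(x,w)$ for the length of a longest common subsequence of $x$ and $w$. Substrings are contiguous. For all integers $s$ and $z$ we have $(s-z)(s-z-1)\ge0$, that is,
\begin{equation}\label{eq:integer}
(2z+1)s-s^2\le z(z+1).
\end{equation}
The next definition rescales the $q-1$ notions of advantage in~\cite{GHS} and merges them into one.

\begin{definition}[Advantage and Occurrence]
For $n,\ell\ge0$ and strings $x,w$ over $[q]$, let
\[
B(n,\ell)=\min_{z\in[q-1]}\frac{\ell+z(z+1)n/q}{2z+1},
\qquad
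\adv(x,w)=\LCS(x,w)-B(|x|,|w|).
\]
For $\alpha>0$, we say that $x$ \emph{$\alpha$-occurs} in $v$ if $\adv(x,w)\ge\alpha|x|$ for some substring $w$ of $v$.
\end{definition}

The function $B$ is a minimum of linear forms with positive coefficients. So it is nonnegative, monotone, and superadditive: $B(n,\ell)+B(n',\ell')\le B(n+n',\ell+\ell')$.

\begin{lemma}\label{lem:basic}
The advantage has the following properties.
\begin{enumerate}
\item[(a)] Always $\adv(x,w)\le|x|$. If $\adv(x,w)>0$, then $0<|w|<q|x|$.
\item[(b)] If $x=x_1\cdots x_m$, then any $w$ can be split as $w_1\cdots w_m$, with empty parts allowed, so that
\[
\LCS(x,w)=\sum_i\LCS(x_i,w_i)\quad\text{and}\quad\adv(x,w)\le\sum_i\adv(x_i,w_i).
\]
\item[(c)] Let $(\gamma,\delta)$ lie in the closure of $(1-\eps)F_q$. If $v$ arises from $x\in[q]^n$ by at most $\gamma n$ insertions and $\delta n$ deletions, then $|v|\le qn$ and $\adv(x,v)\ge\eps n/3$.
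\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\LCS(x,w)\le\min(|x|,|w|)$ and $B\ge0$. Also $B(n,qn)\ge n$, by \eqref{eq:integer} with $s=q$.

(b) Fix a longest common subsequence, and split $w$ so that $w_i$ contains the symbols matched to $x_i$. The inequality follows from superadditivity.

(c) The linear form $\gamma+2z\delta$ takes the value $\mu_z=z(2q-1-z)/q$ at both $c_z$ and $c_{z+1}$. Hence $\gamma+2z\delta\le(1-\eps)\mu_z$ for some $z\in[q-1]$. Note that $\mu_z\ge z$. If there were $I$ insertions and $D$ deletions, then
\[
(2z+1)\,\adv(x,v)\ge(2z+1)(n-D)-(n-D+I)-\frac{z(z+1)n}{q}=\mu_zn-I-2zD\ge\eps zn.
\]
Since $z/(2z+1)\ge1/3$, the bound on the advantage follows. The bound on $|v|$ follows from (a).
\end{proof}

For a block length $b$, the $j$th \emph{$b$-window} of $v$ consists of those positions $(j-1)qb+1,\dots,(j+1)qb$ that exist in $v$. It has length at most $2qb$.

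\begin{lemma}\label{lem:windows}
Let $x=x_1\cdots x_m$ with all $|x_i|=b$. Suppose that $x$ $2\alpha$-occurs in a string $v$ with $|v|\le2qmb$. Then there are a set $G\subseteq[m]$ with $|G|\ge\alpha m$ and a nondecreasing map $j:G\to[2m]$ such that, for each $i\in G$, the block $x_i$ $\alpha$-occurs in the $j(i)$th $b$-window of $v$.
\end{lemma}

\begin{proof}
Take a substring $w$ with $\adv(x,w)\ge2\alpha mb$ and split it by Lemma~\ref{lem:basic}(b). Let $G$ be the set of $i$ with $\adv(x_i,w_i)\ge\alpha b$. By Lemma~\ref{lem:basic}(a), $2\alpha mb\le|G|b+\alpha mb$, so $|G|\ge\alpha m$. For $i\in G$, the string $w_i$ is nonempty and shorter than $qb$. If it starts at position $s$ of $v$, it lies in window $j(i)=\lceil s/(qb)\rceil$.
\end{proof}

\section{List-Decoding for Bukh--Ma Codes}\label{sec:BM}

We first show that a cycle $1^r2^r\cdots q^r$ has no advantage against constant symbol frequencies. In the lemma, $p_a$ is the frequency of the symbol $a$, and $\ell_a$ is the length of the interval matched against the run $a^r$.

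\begin{lemma}\label{lem:cycle}
For every probability vector $(p_1,\dots,p_q)$ and all $r,\ell_1,\dots,\ell_q\ge0$,
\[
\sum_{a=1}^q\min(r,p_a\ell_a)\le B(qr,\ \ell_1+\dots+\ell_q).
\]
\end{lemma}

\begin{proof}
Fix $z\in[q-1]$. Put $y_a=\min(r,p_a\ell_a)$ and $J=\{a:(2z+1)p_a>1\}$. For $a\notin J$ we have $(2z+1)y_a-\ell_a\le0$. For $a\in J$ we have $\ell_a\ge y_a/p_a$ and $y_a\le r$, so $(2z+1)y_a-\ell_a\le r(2z+1-1/p_a)$. By Cauchy--Schwarz, $\sum_{a\in J}1/p_a\ge|J|^2$. Together with \eqref{eq:integer}, this gives
\[
(2z+1)\sum_ay_a-\sum_a\ell_a\le r\left((2z+1)|J|-|J|^2\right)\le z(z+1)r.\qedhere
\]
\end{proof}

Let $h$ and $K$ be positive integers, and put
\[
\eta=1/h,\qquad R=4qh,\qquad N=qR^K.
\]
The \emph{Bukh--Ma code} consists of the following $K$ words of length $N$:
\[
A_k=(1^r2^r\cdots q^r)^{R^k},\qquad r=R^{K-k},\qquad k=1,\dots,K.
\]

\begin{theorem}\label{thm:BM}
If $|v|\le2qN$, then at most $R^2$ of the words $A_1,\dots,A_K$ $\eta$-occur in $v$.
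\end{theorem}

\begin{proof}
Let $S$ be the set of $k$ for which $A_k$ $\eta$-occurs in $v$. We may assume that $v$ is nonempty.

\smallskip\noindent\textbf{Step 1. Cutting $v$.}
For each $k\in S$, fix a substring $w_k$ of $v$ with $\adv(A_k,w_k)\ge\eta N$. By Lemma~\ref{lem:basic}(b), split $w_k$ into \emph{pieces}, one for each run of $A_k$. We regard pieces as intervals of positions of $v$. The piece $I$ of a run $a^r$ contributes $\min(r,\Count_a(I))$ to $\LCS(A_k,w_k)$, where $\Count_a(I)$ is the number of $a$'s in $I$.

Call the boundaries of these pieces the \emph{cuts of level $k$}. There are at most $qR^k+1$ of them. Levels outside $S$ have no cuts. For $0\le k\le K$, the cuts of levels at most $k$ divide $v$ into intervals, which we call \emph{$k$-cells}.

Let $f_k(i,a)$ be the frequency of the symbol $a$ in the $k$-cell containing position $i$, and let $\Delta_k=f_k-f_{k-1}$. Consider the array $(i,a)\mapsto\mathbf 1[v_i=a]$, whose squared Euclidean norm is $|v|$. Its orthogonal projection onto the arrays that are constant in $i$ on each $k$-cell is $f_k$. These subspaces increase with $k$, so Pythagoras' theorem gives
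\begin{equation}\label{eq:energy}
\sum_{k=1}^K\|\Delta_k\|^2=\|f_K\|^2-\|f_0\|^2\le|v|.
\end{equation}

\smallskip\noindent\textbf{Step 2. Each $k\in S$ contributes at least $|v|/R^2$ to \eqref{eq:energy}.}
Call a cycle $1^r\cdots q^r$ of $A_k$ \emph{intact} if its $q$ pieces lie in a single $(k-1)$-cell, and \emph{broken} otherwise. A cut of lower level breaks at most one cycle. So at most $\sum_{j=1}^{k-1}(qR^j+1)\le2qR^{k-1}$ cycles are broken. Each has length $N/R^k$, and together they contribute at most $2qN/R$ to $\LCS(A_k,w_k)$.

Now take an intact cycle with pieces $I_1,\dots,I_q$. On all of them, $f_{k-1}(i,\cdot)$ is one and the same probability vector $p$. Each $I_a$ is a union of $k$-cells, so
\[
\Count_a(I_a)=\sum_{i\in I_a}f_k(i,a)=p_a|I_a|+\sum_{i\in I_a}\Delta_k(i,a).
\]
By Lemma~\ref{lem:cycle}, this cycle contributes at most
\[
B\Big(qr,\sum_a|I_a|\Big)+\sum_a\sum_{i\in I_a}|\Delta_k(i,a)|.
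\]
Sum over the intact cycles. The first terms total at most $B(N,|w_k|)$, since $B$ is superadditive and monotone. The second terms use each position $i$ at most once, so by Cauchy--Schwarz they total at most $\sqrt{|v|}\,\|\Delta_k\|$. Therefore
\[
\frac{4qN}{R}=\eta N\le\adv(A_k,w_k)\le\frac{2qN}{R}+\sqrt{|v|}\,\|\Delta_k\|.
\]
As $2qN\ge|v|$, this gives $\|\Delta_k\|^2\ge|v|/R^2$. By \eqref{eq:energy}, $|S|\le R^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Concatenated Codes}

From now on, $h=\lceil16/\eps\rceil$ and $K=12R^4$, with $\eta$, $R$, $N$ as in Section~\ref{sec:BM}. All of these depend only on $q$ and $\eps$.

\subsection{An Inner Code of Positive Rate}

\begin{lemma}\label{lem:inner}
For every integer $t\ge1$ there is a set of $4^t$ words of length $b=htN$ over $[q]$, of which at most $hK$ $2\eta$-occur in any string of length at most $2qb$. For fixed $q$ and $\eps$, it can be found in time $2^{O(t)}$.
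\end{lemma}

\begin{proof}
Put $m=ht$ and $M=4^t$. A \emph{pattern} is a sequence $\Lambda=(\Lambda_1,\dots,\Lambda_{2m})$ of subsets of $[K]$, each of size at most $R^2$. There are at most $2^{2mK}=M^{hK}$ patterns. Say that $u\in[K]^m$ \emph{fits} $\Lambda$ if there are $i_1<\dots<i_t$ and $j_1\le\dots\le j_t$ with $u_{i_s}\in\Lambda_{j_s}$ for all $s\in[t]$.

Given $v$ with $|v|\le2qb$, let $\Lambda_j$ be the set of $k$ for which $A_k$ $\eta$-occurs in the $j$th $N$-window of $v$. This is a pattern by Theorem~\ref{thm:BM}. If the word $A_{u_1}\cdots A_{u_m}$ $2\eta$-occurs in $v$, then $u$ fits this pattern by Lemma~\ref{lem:windows}. Distinct $u$ give distinct words. So it suffices to find a set $U\subseteq[K]^m$ of size $M$ such that at most $hK$ of its members fit any one pattern.

By a union bound, the fraction of $u\in[K]^m$ that fit a given pattern is at most
\[
\binom mt\binom{2m+t-1}{t}\left(\frac{R^2}{K}\right)^t
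\le\left(eh\cdot3eh\cdot\frac1{12R^2}\right)^t\le32^{-t}\le\frac1{2M^2},
\]
where we used $R\ge8h$. Start from $U=\emptyset$, and $M$ times add the new element that minimizes
\[
\Phi(U)=\sum_\Lambda M^{|\{u\in U\,:\,u\text{ fits }\Lambda\}|}.
\]
Since $K^m\ge2M$, a uniformly random $u\notin U$ fits a given pattern with probability at most $M^{-2}$. Adding it multiplies $\Phi$ by at most $1+1/M$ in expectation, and the greedy choice does at least as well. At the end, $\Phi(U)\le e\,\Phi(\emptyset)<M^{hK+1}$. Hence every exponent in the sum is at most $hK$. The search takes time $2^{O(mK)}$.
\end{proof}

\subsection{Construction of the Concatenated Code}

Let $t=\lceil\log_2n\rceil$, and let $\F$ be the field with $2^t$ elements. Label the words of Lemma~\ref{lem:inner} by the pairs in $\F^2$, which gives an injective map $E:\F^2\to[q]^b$. Put
\[
n_0=\lfloor n/b\rfloor,\qquad d=\left\lfloor\frac{n_0}{h^3K}\right\rfloor.
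\]
Since $b=O(\log n)$, for large $n$ we have $b\le\eps n/12$, $n\le2n_0b$, and $1\le d<n_0$.

Fix distinct $\beta_1,\dots,\beta_{n_0}\in\F$. A message is a polynomial $g$ over $\F$ of degree at most $d$. Its codeword is
\[
x_g=E(\beta_1,g(\beta_1))\ E(\beta_2,g(\beta_2))\cdots E(\beta_{n_0},g(\beta_{n_0})),
\]
padded to length $n$ with fewer than $b$ copies of the symbol $1$. This encoding is injective because $d<n_0$.

\subsection{Decoding Procedure}

Let $v$ be the received string.

\paragraph{Phase I (Inner Decoding).}
Compute the set $Q$ of all pairs in $\F^2$ whose image under $E$ $2\eta$-occurs in one of the first $2n_0$ $b$-windows of $v$.

\paragraph{Phase II (Outer Decoding).}
Output all polynomials of degree at most $d$ that pass through at least $T=2\eta n_0$ points of $Q$.

\medskip
Suppose that $g$ was sent and the errors are as in Theorem~\ref{thm:main}. By Lemma~\ref{lem:basic}(c), $|v|\le qn\le2qn_0b$, and the padded codeword has advantage at least $\eps n/3$ with $v$. By parts (a) and (b) of that lemma, splitting off the padding leaves a prefix $w$ of $v$ with
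\[
\adv(x_g,w)\ge\eps n/3-b\ge\eps n/4\ge4\eta|x_g|.
\]
Lemma~\ref{lem:windows} with $\alpha=2\eta$ now shows that at least $T$ of the points $(\beta_i,g(\beta_i))$ lie in $Q$. So $g$ is in the output.

\subsection{Remaining Parameters}

By Lemma~\ref{lem:inner}, $|Q|\le2n_0hK$. Hence $2d|Q|\le4n_0^2/h^2=T^2$, and Theorem~\ref{thm:RS} applies. The list size is at most
\[
2|Q|/T\le2h^2K=O(q^4/\eps^6).
\]

The table of $E$ is built in time $2^{O(t)}=\poly(n)$, after which encoding is polynomial evaluation and lookup. Phase I tests at most $4n^2$ words against $2n_0$ windows. Each test computes $O(\log^2n)$ longest common subsequences of strings of length $O(\log n)$. Phase II takes time $\poly(|\F|)=\poly(n)$.

Finally, since $n\le2n_0htN$, the rate is
\[
\frac{(d+1)t}{n\log_2q}\ge\frac{n_0t}{h^3Kn\log_2q}\ge\frac1{2h^4KN\log_2q}.
\]
Here $N=qR^K$, with $R=O(q/\eps)$ and $K=12R^4$. The right-hand side is therefore at least $\exp(-O((q/\eps)^4\log(q/\eps)))$. This proves Theorem~\ref{thm:main}.\qed

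\section{Feasibility Region: Upper Bound}\label{sec:upper}

The following argument is from~\cite[Section 5.1]{GHS}. It shows that outside $F_q$, codes of positive rate need exponentially long lists.

\begin{proposition}
Let $\gamma,\delta\ge0$ with $(\gamma,\delta)\notin F_q$. List-decoding a code $C\subseteq[q]^n$ from up to $\gamma n$ insertions and $\delta n$ deletions requires list size at least $|C|/(2q)^{2q}$.
\end{proposition}

\begin{proof}
For some $z\in[q-1]$ and $\theta\in[0,1]$, we have $(\gamma,\delta)\ge\theta c_z+(1-\theta)c_{z+1}$ in both coordinates. Split each codeword into parts of lengths $n_z=q\lfloor\theta n/q\rfloor$ and $n_{z+1}=q\lfloor(1-\theta)n/q\rfloor$, and a tail shorter than $2q$.

For $i\in\{z,z+1\}$, let $a_1<\dots<a_i$ be the $i$ most frequent symbols in the part of length $n_i$. Keep exactly $in_i/q$ occurrences of these symbols and delete the rest of that part. Then extend each surviving symbol to $a_1\cdots a_i$ by $i-1$ insertions. The numbers of insertions and deletions are the coordinates of $n_ic_i$, so the total is within budget.

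The result is determined by two subsets of $[q]$ and the tail. Thus all of $C$ is mapped to at most $4^qq^{2q}$ strings.
\end{proof}

\end{document}
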